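# Exact Asymptotics of Planar Random Matching for Dependent and Clustered Point Processes

Claude

*Autonomous unpublished manuscript*

**Abstract**—For independent uniform points in a square of side $L$, at unit density, the quadratic cost of transport to the uniform measure grows like $\frac{1}{2\pi}\log L$. For general dependent point processes, only upper bounds of this order have been available. We determine the leading term for stationary planar processes whose number variance is of volume order and satisfies a Lindeberg condition. It equals $\frac{\sigma^2}{2\pi}\log L$, where $\sigma^2$ is the structure factor at the origin. No mixing, ergodicity or concentration is assumed, and the result extends to the matching of two arbitrarily coupled processes. An ergodic example shows that the Lindeberg condition cannot be dropped. The main tool is a deterministic comparison between the Wasserstein distance and the $H^{-1}$ norm, with leading constant one and no density bounds. By conditioning on the clusters, we also find the cost of Poisson cluster processes whose cluster size has only a finite mean. This gives a stable limit law for power-law cluster sizes.

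**Index Terms**—Random matching, Wasserstein distance, structure factor, Poisson cluster process, Cox process.

## I. Introduction

Random matching asks how far mass must travel when a random point pattern is carried onto another pattern, or onto the uniform measure. In the plane, density fluctuations at every scale contribute equally. For $n$ independent uniform points in a square of area $n$, the mean squared distance is therefore of order $\log n$ [1]. Its leading constant was predicted by linearizing the Monge–Ampère equation [2] and was established in [3].

Many point patterns of interest are not independent. They attract, repel, or share a random environment with the pattern they are matched to. The linearization predicts that such dependence should enter the cost only through the structure factor at low frequencies. In this paper, we prove this prediction under a second-moment tail condition, and show that it can fail without one.

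### A. Background and related works

For independent samples, the constant is known on compact surfaces [3] and on Lipschitz domains with Hölder densities [4]. Recent work treats all finite cost exponents on the torus [5], samples from two different laws [6], and importance sampling weights [7].

Less is known under dependence. Upper bounds for weakly dependent sequences appear in [8]. The optimal plan is approximated in [9] for sequences with stretched exponential mixing, which supplies the concentration that the argument needs.

The closest works concern stationary point processes. Lachièze-Rey and Yogeshwaran [10] obtain the upper bound $O(\log n)$ for processes with integrable pair correlation, and explicitly leave precise constants aside. Bounds for hyperuniform processes are given in [10], [11]. Huesmann and Leblé [12] prove that finite Coulomb energy implies finite transport cost. They show that the converse fails in general but holds under a uniform bound on the local density. All these comparisons lose a multiplicative constant. A structure-factor correction to the cost has also been discussed in cosmology [13]. To our knowledge, the leading constant has not been established for any general class of dependent stationary processes.

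The difficulty is that the sharp comparison with the $H^{-1}$ norm [14], [15] needs densities uniformly close to a constant. Without strong concentration, smoothing at a single scale does not achieve this. We instead smooth at a location-dependent scale, chosen by a Calderón–Zygmund stopping rule [16]. The error is controlled by the quadratic dyadic form of Wolff's inequality [17], which we prove in the form needed.

### B. Contributions

*Deterministic linearization.* Theorem 1 compares the Wasserstein distance between any two finite measures with an $H^{-1}$ norm. The leading constant is one, and the remainder involves only dyadic squares of atypical density.

*Exact cost for stationary processes.* Theorems 2 and 3 express the expected cost through the Bartlett spectrum. They give exact constants for determinantal, Cox and Poisson cluster processes. Proposition 2 shows that bounded normalized variance and ergodicity alone do not suffice.

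*Clusters of infinite variance.* Theorem 4 shows that a cluster of $M$ points contributes $\frac{1}{4\pi}M^2\log(L^2/M)$ to the total cost, for every cluster size law with finite mean.

## II. System Model

### A. Transport Preliminaries

Let $Q_r=[0,r)^2$. We work in the window $Q=Q_L$ with $L\ge2$, and write $\mathcal L$ for Lebesgue measure and $W_2$ for the quadratic Wasserstein distance.

**Definition 1 (Matching cost).** For measures $\mu,\nu$ restricted to $Q$, let
$$c_L(\mu,\nu)=W_2\big(\mu/\mu(Q),\,\nu/\nu(Q)\big),$$
where a null measure is replaced by $\mathcal L$. The *cost* $c_L^2$ is the optimal mean squared displacement.

Let $\psi_n$, $n\in\mathbb N_0^2$, be the orthonormal cosine basis of $L^2(Q)$, with Neumann eigenvalues $\omega_n=\pi^2|n|^2/L^2$. The $H^{-1}$ seminorm is
$$\|f\|_*^2=\sum_{n\ne0}\frac{|\int f\psi_n|^2}{\omega_n}=\sup\Big\{\Big|\int fu\Big|^2:\ \int u=0,\ \int|\nabla u|^2\le1\Big\}.$$
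It vanishes on constants. We use the following known comparison.

**Proposition 1** ([14], [15], [18, Thm. 5.34]). *If $f,g$ are densities on $Q$ of equal mass with values in $[a,b]\subset(0,\infty)$, then*
$$b^{-1/2}\|f-g\|_*\le W_2(f,g)\le a^{-1/2}\|f-g\|_* .$$

**Notation.** Choose $N$ so that $\ell=2^{-N}L\in[1,2)$. Let $\mathcal D$ be the set of dyadic subsquares of $Q$ of generations $0,\dots,N$. Let $\Pi\mu$ be the density obtained by averaging $\mu$ over the squares of generation $N$. The Poincaré inequality gives
$$\|f\|_*\le \tfrac L\pi\|f\|_2,\qquad \|f-\Pi f\|_*\le \ell\|f\|_2. \tag{1}$$
Throughout, $\varepsilon\in(0,\frac12]$, and $C$ denotes an absolute constant unless stated otherwise.

### B. Stationary Model

Let $\xi,\eta$ be jointly stationary random measures on $\mathbb R^2$ with unit intensity and locally finite second moments. The choice $\eta=\mathcal L$ is allowed. Since $c_L$ ignores constant factors, a point process of any intensity is covered after dividing it by its intensity.

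For $\zeta\in\{\xi,\eta,\xi-\eta\}$, the Bartlett spectrum $S_\zeta$ [19, Sec. 8.2] satisfies
$$\operatorname{Var}\zeta(f)=\int|\hat f(k)|^2S_\zeta(dk),\qquad \hat f(k)=\int f(x)e^{-ik\cdot x}dx,$$
for bounded, compactly supported $f$. The unit Poisson process has spectrum $dk/(2\pi)^2$. Define
$$\mathcal E_\zeta(L)=\int_{1/L<|k|\le1}\frac{S_\zeta(dk)}{|k|^2},\qquad v(L)=1+\sup_{1\le r\le L}\frac{\operatorname{Var}\xi(Q_r)+\operatorname{Var}\eta(Q_r)}{r^2},$$
$$h_\varepsilon(r)=\frac1{r^2}\sum_{\zeta=\xi,\eta}\mathbb E\big[(\zeta(Q_r)-r^2)^2;\ |\zeta(Q_r)-r^2|>\varepsilon r^2\big],\qquad H_\varepsilon(L)=\sum_{j=0}^Nh_\varepsilon(2^{-j}L).$$
We call $\mathcal E_\zeta$ the *truncated Coulomb energy*. The logarithmic law will hold under two conditions.

- **(A1)** *Volume-order variance:* $\sup_Lv(L)<\infty$.
- **(A2)** *Lindeberg condition:* $h_\varepsilon(r)\to0$ as $r\to\infty$, for every $\varepsilon$.

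**Remark 1.** Condition (A2) only concerns deviations comparable to the mean $r^2$, whereas typical deviations are of order $r$. It holds if $r^{-2}(\zeta(Q_r)-r^2)^2$ is uniformly integrable for $\zeta=\xi,\eta$. In particular, it holds if the fourth central moments are $O(r^4)$.

Since $|\hat 1_{Q_s}(k)|\ge s^2/C$ for $|k|\le1/s$, we have
$$S_\zeta(|k|\le 1/s)\le \frac{C\operatorname{Var}\zeta(Q_s)}{s^4},\qquad \mathcal E_\zeta(L)\le C\sum_{j\ge0:\,2^j\le L}\frac{\operatorname{Var}\zeta(Q_{2^j})}{4^j}. \tag{2}$$

**Definition 2 (Poisson cluster process).** Let $\Phi$ be a Poisson process of *parents* with intensity $\lambda_{\rm p}$. Attach to the parents i.i.d. copies $B_z$ of a finite counting measure $B$, and put $M=B(\mathbb R^2)$. The Poisson cluster process (PCP) is $\sum_{z\in\Phi}B_z(\cdot-z)$. Its intensity is $\lambda_{\rm p}\mathbb EM$.

## III. Matching Cost Analysis

### A. Deterministic Linearization

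For a finite measure $\mu$ on $Q$ and $R\in\mathcal D$, put $m_R=\mu(R)/|R|$. Call $R$ *good* if $|m_R-1|\le\varepsilon$, and *bad* otherwise. Define the remainder
$$T_\varepsilon(\mu)=\ell^2L^2+\sum_{R\text{ bad}}|R|^2(m_R-1)^2 .$$
We first bound the $H^{-1}$ error caused by averaging over a partition.

**Lemma 1.** *Let $\mathcal S\subset\mathcal D$ be a partition of $Q$, and let $\mu_{\mathcal S}=\sum_{R\in\mathcal S}m_R1_R$. Then*
$$\|\Pi\mu-\mu_{\mathcal S}\|_*^2\le C\Big(\sum_{R\in\mathcal S}|R|^2+T_\varepsilon(\mu)\Big).$$

*Proof:* Let $\mathcal A$ consist of the squares of $\mathcal D$ contained in a member of $\mathcal S$, and let $s_R$ be the side of $R$. For $R\in\mathcal A$ of generation less than $N$, put $g_R=\sum_{R'}(m_{R'}-m_R)1_{R'}$, summed over the children $R'$ of $R$.

The functions $g_R$ add up to $\Pi\mu-\mu_{\mathcal S}$. Each has mean zero, and $|g_R|\le3m_R$ because $\mu\ge0$. The $L^1$ Poincaré inequality on each square gives
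$$\Big|\int(\Pi\mu-\mu_{\mathcal S})u\Big|\le C\int G\,|\nabla u|,\qquad G=\sum_{R\in\mathcal A}s_Rm_R1_R .$$
Two dyadic squares are nested or disjoint, so
$$\int G^2\le2\sum_{R\in\mathcal A}s_Rm_R\sum_{R'\subseteq R}s_{R'}\mu(R')\le4\sum_{R\in\mathcal A}|R|^2m_R^2 .$$
Now use $m_R^2\le4+4(m_R-1)^21\{m_R>2\}$ and $\sum_{R\in\mathcal A}|R|^2\le\frac43\sum_{R\in\mathcal S}|R|^2$. ∎

Next we choose the partition so that the averaged density is close to one.

**Lemma 2.** *If $Q$ is good, there is a density $\rho$ of mass $\mu(Q)$ such that $|\rho-1|\le\varepsilon$ and*
$$W_2^2(\mu,\rho)+\|\Pi\mu-\rho\|_*^2\le C\varepsilon^{-2}T_\varepsilon(\mu).$$

*Proof:* Starting from $Q$, split a square whenever its generation is less than $N$ and all four of its children are good. This produces a partition $\mathcal S$ into good squares. Take $\rho=\mu_{\mathcal S}$.

Each member of $\mathcal S$ has generation $N$ or has a bad child. Hence
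$$\sum_{R\in\mathcal S}|R|^2\le\ell^2L^2+16\sum_{R\text{ bad}}|R|^2\le16\varepsilon^{-2}T_\varepsilon(\mu).$$
Transport inside each $R\in\mathcal S$ costs at most $2|R|\mu(R)\le3|R|^2$. This bounds the first term, and Lemma 1 bounds the second. ∎

**Theorem 1.** *For all finite measures $\mu,\nu$ on $Q$,*
$$\Big|L\,c_L(\mu,\nu)-\|\Pi(\mu-\nu)\|_*\Big|\le C\varepsilon\big(\|\Pi\mu\|_*+\|\Pi\nu\|_*\big)+\frac C\varepsilon\sqrt{T_\varepsilon(\mu)+T_\varepsilon(\nu)} .$$

*Proof:* Write $T=T_\varepsilon(\mu)+T_\varepsilon(\nu)$.

Suppose first that $Q$ is bad for $\mu$ or for $\nu$. Then $L^4\le\varepsilon^{-2}T$. We always have $Lc_L\le\sqrt2L^2$, and Lemma 1 with $\mathcal S=\{Q\}$ gives $\|\Pi\mu\|_*^2+\|\Pi\nu\|_*^2\le C(L^4+T)$. Both terms on the left are thus at most $C\varepsilon^{-1}\sqrt T$.

Otherwise, $a=\mu(Q)/L^2$ and $b=\nu(Q)/L^2$ lie in $[1-\varepsilon,1+\varepsilon]$, and $Lc_L=W_2(\mu/a,\nu/b)$. Take $\rho_\mu,\rho_\nu$ from Lemma 2, and put $f=\rho_\mu/a$ and $g=\rho_\nu/b$. Triangle inequalities give
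$$|Lc_L-W_2(f,g)|\le C\varepsilon^{-1}\sqrt T,$$
$$\Big|\|f-g\|_*-\|\Pi(\mu-\nu)\|_*\Big|\le2\varepsilon\big(\|\Pi\mu\|_*+\|\Pi\nu\|_*\big)+C\varepsilon^{-1}\sqrt T .$$
The densities $f,g$ have equal mass and take values in $[\beta^{-1},\beta]$, where $\beta=\frac{1+\varepsilon}{1-\varepsilon}$. Proposition 1 therefore gives
$$\big|W_2(f,g)-\|f-g\|_*\big|\le2\varepsilon\|f-g\|_* .$$
Combining the three estimates proves the claim. ∎

### B. Energy of a Window

We now relate the seminorm in $Q$ to the spectrum. Plane waves that are nearly parallel to an axis have a nonnegligible boundary effect, so we begin with a single wave. Write $e_k(x)=e^{ik\cdot x}$ and $k_{\min}=\min(|k_1|,|k_2|)$.

**Lemma 3.** *For $|k|\ge1/L$,*
$$\Big|\|e_k\|_*^2-\frac{L^2}{|k|^2}\Big|\le\frac{CL^2}{|k|^2}\,(1+Lk_{\min})^{-1/2}.$$

*Proof:* See Appendix A. ∎

**Lemma 4.** *For $\zeta\in\{\xi,\eta,\xi-\eta\}$,*
$$\Big|\big(L^{-2}\,\mathbb E\|\Pi\zeta\|_*^2\big)^{1/2}-\mathcal E_\zeta(L)^{1/2}\Big|\le C\,v(L)^{1/2}.$$

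*Proof:* See Appendix B. ∎

### C. Expected Cost

The following bound holds for every $L\ge2$ and does not require (A1) or (A2).

**Theorem 2.** *For every pair $(\xi,\eta)$ as in Section II-B,*
$$\Big|\sqrt{\mathbb E c_L^2(\xi,\eta)}-\sqrt{\mathcal E_{\xi-\eta}(L)}\Big|\le C\varepsilon\Big(\sqrt{\mathcal E_\xi(L)}+\sqrt{\mathcal E_\eta(L)}\Big)+\frac C\varepsilon\sqrt{v(L)+H_\varepsilon(L)} .$$

*Proof:* There are $L^2/r^2$ squares of side $r=2^{-j}L$ in $\mathcal D$. By stationarity,
$$\mathbb E[T_\varepsilon(\xi)+T_\varepsilon(\eta)]=L^2\big(2\ell^2+H_\varepsilon(L)\big).$$
Take $L^2(\mathbb P)$ norms in Theorem 1, divide by $L$, and apply Lemma 4. ∎

**Theorem 3 (Logarithmic law).** *Under (A1) and (A2),*
$$\mathbb E c_L^2(\xi,\eta)=\mathcal E_{\xi-\eta}(L)+o(\log L). \tag{3}$$
*If in addition $S_{\xi-\eta}(|k|\le t)=\big(\frac{\sigma^2}{4\pi}+o(1)\big)t^2$ as $t\to0$, then*
$$\lim_{L\to\infty}\frac{\mathbb E c_L^2(\xi,\eta)}{\log L}=\frac{\sigma^2}{2\pi}. \tag{4}$$
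*The last hypothesis holds if $S_{\xi-\eta}$ has, near the origin, a continuous density with value $\sigma^2/(2\pi)^2$ at $0$.*

*Proof:* By (2) and (A1), all three energies are $O(\log L)$. By (A1) and (A2), $H_\varepsilon(L)=o(\log L)$ for fixed $\varepsilon$. Divide the bound of Theorem 2 by $\sqrt{\log L}$, let $L\to\infty$, and then let $\varepsilon\to0$. This proves (3). Integration by parts gives
$$\mathcal E_{\xi-\eta}(L)=2\int_{1/L}^1t^{-3}S_{\xi-\eta}(|k|\le t)\,dt+O(1),$$
which proves (4). ∎

**Remark 2.** Theorem 2 also resolves growth slower than $\log L$. Let $\eta=\mathcal L$, and suppose that the fourth central moment of $\xi(Q_r)$ is $O(r^4)$. Then $h_\varepsilon(r)=O(\varepsilon^{-2}r^{-2})$, so $v$ and $H_\varepsilon$ are bounded in $L$. Hence $\mathbb Ec_L^2\sim\mathcal E_\xi(L)$ whenever $\mathcal E_\xi(L)\to\infty$, however slowly.

The next result shows that (A2) is not an artifact of the proof.

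**Proposition 2.** *There is an ergodic simple Cox process $\xi$ of unit intensity that satisfies (A1), for which*
$$\limsup_{L\to\infty}\frac{\mathcal E_\xi(L)}{\log L}\le\frac\pi4+\frac1{2\pi}<\frac\pi3\le\liminf_{L\to\infty}\frac{\mathbb Ec_L^2(\xi,\mathcal L)}{\log L}.$$

*Proof:* See Appendix C. ∎

### D. Clusters of Arbitrary Size

If $\mathbb EM^2=\infty$, the number variance of a PCP is infinite in the plane-scale sense needed for (A1), and Theorem 3 does not apply. Theorem 1 can still be used after conditioning on the clusters and smoothing each one at its own scale.

**Theorem 4.** *Let $\xi$ be a PCP with $\lambda_{\rm p}\mathbb EM=1$ and $\mathbb E\int|s|^2B(ds)<\infty$. Then*
$$c_L^2(\xi,\mathcal L)=\frac{1+o_{\mathbb P}(1)}{4\pi L^2}\sum_{z\in\Phi\cap Q_L}M_z^2\log\frac{L^2}{M_z},$$
*where empty clusters contribute zero.*

*Proof:* See Appendix D. ∎

### E. Special Cases

To verify (A2) for a sum, we use
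$$(Y+Z)^21\{|Y+Z|>t\}\le4Y^21\{|Y|>t/2\}+4Z^21\{|Z|>t/2\}. \tag{5}$$

**Corollary 1 (Integrable correlations).** *Suppose that $\xi$ satisfies (A2) and that its reduced covariance measure $\gamma$ has finite total variation. Then (4) holds for $\eta=\mathcal L$, with*
$$\sigma^2=\gamma(\mathbb R^2)=\lim_{r\to\infty}r^{-2}\operatorname{Var}\xi(Q_r).$$
*For a determinantal process with Hermitian kernel $K(x-y)$ and $K(0)=1$, this gives $\sigma^2=1-\int|K|^2$.*

*Proof:* The spectrum has the bounded continuous density $\hat\gamma/(2\pi)^2$, which also gives (A1). In the determinantal case, $\gamma=\delta_0-|K|^2dx$, and $\xi(Q_r)$ is distributed as a sum of independent Bernoulli variables [20]. Its fourth central moment is at most $3r^4+r^2$, so (A2) holds. ∎

**Corollary 2 (Cox processes).** *Let $\Lambda$ be a stationary random measure of unit intensity satisfying (A1) and (A2). Given $\Lambda$, let $\xi$ and $\eta$ be independent Poisson processes with intensity measures $\theta\Lambda$ and $\theta'\Lambda$. Then*
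$$\mathbb Ec_L^2(\xi,\mathcal L)=\mathcal E_\Lambda(L)+\frac{\log L}{2\pi\theta}+o(\log L),\qquad \mathbb Ec_L^2(\xi,\eta)\sim\Big(\frac1\theta+\frac1{\theta'}\Big)\frac{\log L}{2\pi}.$$

*Proof:* Conditioning on $\Lambda$ gives
$$S_{\xi/\theta}=S_\Lambda+\frac{dk}{(2\pi)^2\theta},\qquad S_{\xi/\theta-\eta/\theta'}=\Big(\frac1\theta+\frac1{\theta'}\Big)\frac{dk}{(2\pi)^2}.$$
Also $\mathbb E(\xi(Q_r)-\theta\Lambda(Q_r))^4=\theta r^2+3\theta^2\mathbb E\Lambda(Q_r)^2=O(r^4)$, and likewise for $\eta$. Thus (A1) holds, and (A2) follows from (5). ∎

**Corollary 3 (Clusters of finite variance).** *For every PCP with $0<\mathbb EM^2<\infty$, whatever the shape and extent of its clusters, (4) holds for $\eta=\mathcal L$ with $\sigma^2=\mathbb EM^2/(\lambda_{\rm p}(\mathbb EM)^2)$.*

*Proof:* After normalization, the spectrum has the bounded continuous density $\mathbb E|\hat B(k)|^2/\big((2\pi)^2\lambda_{\rm p}(\mathbb EM)^2\big)$. For (A2), split the clusters according to whether $M\le K$. The count of the small clusters in $Q_r$ has second and fourth cumulants $O(r^2)$. The count of the large clusters has variance at most $\lambda_{\rm p}\mathbb E[M^2;M>K]\,r^2$. Apply (5), let $r\to\infty$, and then let $K\to\infty$. ∎

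## IV. Results and Discussions

### A. Effect of Coupling

Consider users and base stations that form PCPs with Poisson cluster sizes of means $\bar m$ and $\bar m'$, and with a common displacement density $g$. If they share their parents, then given the parents they are independent Poisson processes [21, Prop. 1]. Corollary 2 applies with $\Lambda=\lambda_{\rm p}^{-1}\sum_{z\in\Phi}g(\cdot-z)$, whose masses in $Q_r$ have cumulants $O(r^2)$. It gives
$$\sigma^2=\lambda_{\rm p}^{-1}\big(1/\bar m+1/\bar m'\big).$$
If the two sets of parents are independent, the spectra add, and $\sigma^2$ increases by $2/\lambda_{\rm p}$. For $\bar m=\bar m'=10$, sharing the parents thus divides the leading cost by $11$. Neither constant depends on $g$.

### B. Effect of the Cluster Size

Theorem 4 gives three regimes.

**Corollary 4.** *Let $\xi$ be as in Theorem 4, and write $c_L=c_L(\xi,\mathcal L)$.*

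1. *If $\mathbb EM^2<\infty$, then $c_L^2/\log L\to\lambda_{\rm p}\mathbb EM^2/(2\pi)$ in probability.*
2. *If $\lambda_{\rm p}\mathbb P(M>t)\sim\kappa t^{-2}$ with $\kappa>0$, then $c_L^2/(\log L)^2\to3\kappa/(4\pi)$ in probability.*
3. *If $\lambda_{\rm p}\mathbb P(M>t)\sim\kappa t^{-\alpha}$ with $\kappa>0$ and $1<\alpha<2$, then*
$$\frac{c_L^2}{L^{4/\alpha-2}\log L}\ \Rightarrow\ \frac{(\alpha-1)\kappa^{2/\alpha}}{2\pi\alpha}\sum_{j\ge1}\Gamma_j^{-2/\alpha},$$
*where the $\Gamma_j$ are the arrival times of a unit-rate Poisson process. The limit is positive stable of index $\alpha/2$.*

*Proof:* In all cases, $\max_zM_z\le L^2$ with probability tending to one, where $z$ ranges over $\Phi\cap Q_L$.

1) The law of large numbers applies to $\sum M_z^2$. Splitting at a large fixed size shows that $\sum M_z^2\log M_z=o_{\mathbb P}(L^2\log L)$.

2) With probability tending to one, no size exceeds $K=L\sqrt{\log L}$. Since $\lambda_{\rm p}\mathbb E[M^2;M\le t]\sim2\kappa\log t$, integration by parts shows that the sum restricted to $M_z\le K$ has mean asymptotic to $3\kappa L^2(\log L)^2$. Its variance is $O(L^2K^2(\log L)^2)=o(L^4(\log L)^4)$.

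3) Put $x_z=M_z/(\kappa L^2)^{1/\alpha}$. For each $q>\alpha$, $\sum x_z^q\Rightarrow\sum_j\Gamma_j^{-q/\alpha}$ [22]. In particular, $\sum x_z^2|\log x_z|$ is tight. It remains to insert
$$\log(L^2/M_z)=2(1-1/\alpha)\log L-\log x_z+O(1)$$
into Theorem 4. ∎

The factor $(\alpha-1)/\alpha$ has a geometric meaning. A cluster must first spread over an area $M$, so only lengths between $\sqrt M$ and $L$ contribute to its logarithm.

## V. Conclusion

We determined the leading term of the planar quadratic matching cost for stationary processes with volume-order variance and a Lindeberg condition. It depends only on the low-frequency spectrum of the difference of the two processes. For Poisson cluster processes, we found the leading term with no moment assumption on the cluster size beyond its mean.

Two questions are not settled here. When the Coulomb energy stays bounded, as for the Ginibre process, our remainder has the same order as the cost, so the limiting value is not identified. Also, when (A2) fails, Proposition 2 shows that the spectral formula can be wrong, and we have no general replacement for it.

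## Appendix

### A. Proof of Lemma 3

Put $a=(L|k_1|/\pi,\,L|k_2|/\pi)$, and assume $a_1\ge a_2$ by symmetry. Expand $e_k$ in the product cosine basis. By Parseval's identity in each coordinate,
$$\|e_k\|_*^2=\frac{L^4}{\pi^2}\,\mathbb E\big[|J|^{-2};J\ne0\big],$$
where $J_1,J_2$ are independent $\mathbb N_0$-valued variables whose laws are the normalized squared cosine coefficients of $e^{ik_1x}$ and $e^{ik_2x}$. Direct integration gives $\mathbb P(J_i=m)\le C(1+|m-a_i|)^{-2}$. We must show that
$$\Big|\mathbb E\big[|J|^{-2};J\ne0\big]-|a|^{-2}\Big|\le C|a|^{-2}(1+a_2)^{-1/2}.$$
This is trivial for $1/\pi\le|a|\le10$, so let $|a|>10$.

On $\{|J|\ge|a|/2\}$, we have $\big||J|^{-2}-|a|^{-2}\big|\le C|a|^{-5/2}|J-a|^{1/2}$. Since $\mathbb E|J-a|^{1/2}\le C$, this event contributes at most $C|a|^{-5/2}$.

On $\{|J|<|a|/2\}$, we have $a_1-J_1\ge|a|/5$, so each possible value of $J_1$ has probability at most $C|a|^{-2}$. The event therefore has probability at most $C/|a|$. Summing over the values of $J_1$ also gives
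$$\mathbb E\big[|J|^{-2};\,0<|J|<|a|/2\big]\le\frac C{|a|^2}\,\mathbb E\frac1{1+J_2}\le\frac{C}{|a|^2(1+a_2)} .$$
The last step uses $\mathbb P(|J_2-a_2|>a_2/2)\le C/(1+a_2)$. ∎

### B. Proof of Lemma 4

Write $v=v(L)$ and $S=S_\zeta$. Since $\mathbb E(\xi(Q_1)+\eta(Q_1))^2\le Cv$, we have $\operatorname{Var}\zeta(Q_s)\le Cvs^2$ for $\frac14\le s\le L$. Testing against $e_{k_0}1_{Q_1}$ also gives
$$S(k_0+[0,1]^2)\le Cv\quad\text{for all }k_0. \tag{6}$$
The functions $\Pi\psi_n$ with $n\ne0$ have mean zero. Applying the spectral formula to each of them and summing yields
$$\mathbb E\|\Pi\zeta\|_*^2=\int\|\Pi e_k\|_*^2\,S(dk).$$
We split this integral into three ranges.

*Low frequencies.* By (1) and (2), the range $|k|\le1/L$ contributes at most $L^4S(|k|\le1/L)\le CvL^2$.

*High frequencies.* Let $|k|>1$, say with $|k_1|\ge|k_2|$. Let $\tilde k\in[-\pi/\ell,\pi/\ell]^2$ be congruent to $k$ modulo $(2\pi/\ell)\mathbb Z^2$. Computing the cell averages gives
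$$\Pi e_k=\frac{\tilde k_1\tilde k_2}{k_1k_2}\,\Pi e_{\tilde k},$$
where $\tilde k_i/k_i$ is read as $1$ if $k_i=0$. If $\tilde k=0$, this vanishes. Otherwise, Lemma 3 and (1) give $\|\Pi e_{\tilde k}\|_*\le CL/|\tilde k|$. Hence
$$\|\Pi e_k\|_*\le\frac{CL}{(1+|k_1|)(1+|k_2|)} .$$
By (6), this range contributes at most $CvL^2$.

*Middle frequencies.* On $1/L<|k|\le1$, we have $\|\Pi e_k-e_k\|_*\le2L$ by (1). By Minkowski's inequality and (6), replacing $\Pi e_k$ by $e_k$ changes the square root of the integral by at most $CL\sqrt v$. In view of Lemma 3, it remains to prove
$$\int_{1/L<|k|\le1}|k|^{-2}(1+Lk_{\min})^{-1/2}\,S(dk)\le Cv. \tag{7}$$

For $\frac12<r\le L$, average over $s\in[r/2,r]$ the identity
$$\frac{\operatorname{Var}\zeta(Q_s)}{s^2}=\int\frac{4\sin^2(sk_1/2)}{k_1^2}\cdot\frac{4\sin^2(sk_2/2)}{s^2k_2^2}\,S(dk).$$
If $|k_2|\le1/r$, the second factor is bounded below by a positive constant. If $|k_1|\ge1/(2r)$, so is the average of $\sin^2(sk_1/2)$. Interchanging the coordinates as well, we obtain
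$$\int_{A_r}|k|^{-2}S(dk)\le Cv,\qquad A_r=\Big\{k_{\min}\le\frac1r,\ \max(|k_1|,|k_2|)\ge\frac1{2r}\Big\}.$$

Given $k$ in the middle range, let $j\ge0$ be the smallest integer with $k_{\min}\le2^j/L$, and put $r=2^{-j}L$. Then $r>\frac12$, $k\in A_r$, and $1+Lk_{\min}\ge2^{j-1}$. The left side of (7) is thus at most $Cv\sum_j2^{-j/2}$. ∎

### C. Proof of Proposition 2

Take a Poisson process of open discs $D(x,r)$ with intensity $2r^{-5}\,dx\,dr$ on $r\ge1$. Retain a disc if it meets no larger disc. The retained discs are disjoint, and a disc of radius $r$ is retained with probability $p(r)\ge e^{-4\pi/r^2}$.

Let $f_{x,r}$ be $r/2$ times arc length on $\partial D(x,r)$, minus Lebesgue measure on $D(x,r)$. It has total mass zero. Put
$$\Lambda=\mathcal L+\sum_{\text{retained}}f_{x,r}.$$
Thus each retained disc is emptied onto its boundary. Let $\xi$ be the Cox process directed by $\Lambda$. It is simple and has unit intensity. It is ergodic because it is a translation-equivariant function of marked Poisson processes.

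*Variance.* For $s\ge1$, we bound $|\Lambda(Q_s)-s^2|$ by the Poisson sum of $|f_{x,r}(Q_s)|$ over all discs.

If $r<s$, the summand is at most $\pi r^2$, and it vanishes outside a set of centers of area $Csr$. These discs give a sum with mean at most $Cs$ and variance at most $Cs^2$.

If $r\ge s$, the summand is at most $s^2$ on a set of centers of area $Cr^2$, plus $2rs$ on a set of area $Crs$. Hence, for $r_0\ge s$, the discs with $r\ge r_0$ give a sum with second moment at most
$$C\big(s^4r_0^{-4}+s^3r_0^{-1}\big)\le Cs^3/r_0. \tag{8}$$
Taking $r_0=s$ gives $\operatorname{Var}\xi(Q_s)=s^2+\operatorname{Var}\Lambda(Q_s)\le Cs^2$, which is (A1).

*Energy.* Write $\Lambda-\mathcal L=\zeta'+\zeta''$, where $\zeta'$ comes from the discs with $r\le L$. By (2) and (8) with $r_0=L$, we have $\mathcal E_{\zeta''}(L)\le C$.

Next, $\zeta'=\operatorname{div}F$, where $F(y)=-(y-x)/2$ in each retained disc $D(x,r)$ with $r\le L$, and $F=0$ elsewhere. Since $F$ is a stationary field,
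$$\mathcal E_{\zeta'}(L)\le\mathbb E|F(0)|^2\le\int_1^L2r^{-5}\,\frac{\pi r^4}8\,dr=\frac\pi4\log L .$$
The square root of the energy is subadditive, and $\mathcal E_\xi(L)=\mathcal E_\Lambda(L)+\frac1{2\pi}\log L$. This proves the first inequality.

*Cost.* Put $\delta(y)=r-|y-x|$ in the same discs, and $\delta=0$ elsewhere. These discs contain no point of $\xi$. Hence $c_L^2\ge L^{-2}\int_Q\delta^2$ whenever $\xi(Q)>0$. By Chebyshev's inequality, $\mathbb P(\xi(Q)=0)\le CL^{-2}$, while $\delta\le L$. Therefore
$$\mathbb Ec_L^2\ge\int_1^L2p(r)r^{-5}\,\frac{\pi r^4}6\,dr-C\ge\frac\pi3\log L-C .\qquad∎$$

### D. Proof of Theorem 4

Discard the empty clusters. In this proof, constants may depend on the law of the process.

*Step 1: Conditioning.* The moment assumption gives $\mathbb EB(|s|>w)=o(w^{-2})$. We can therefore choose $w=o(L)$ with $L^2\,\mathbb EB(|s|>w)\to0$. Let
$$Q^+=[-w,L+w)^2,\qquad Q^-=[w,L-w)^2.$$
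With probability tending to one, every point of $\xi$ in $Q$ has its parent in $Q^+$.

Index the parents in $Q^+$ by $i$, with locations $z_i$, clusters $B_i$ and sizes $M_i$. Put $D_i=\int|s|^2B_i(ds)$ and $m=\sum_iM_i/|Q^+|$. By the choice of $w$, the finiteness of $\mathbb EM$ and the law of large numbers, there is $\delta_L\to0$ such that, with probability tending to one,
$$\operatorname{supp}B_i\subset\{|s|\le w\}\ \ \forall i,\qquad\max_iM_i\le\delta_LL^2,\qquad|m-1|\le\delta_L,\qquad\sum_iD_i\le CL^2. \tag{9}$$

Condition on the number of parents in $Q^+$ and on their clusters, and assume (9). All expectations below are conditional, and all estimates are uniform over (9) for large $L$.

The $z_i$ are now i.i.d. uniform on $Q^+$. The measures $\mu_i=B_i(\cdot-z_i)|_Q$ are thus independent, and
$$\mu_i(Q)\le M_i,\qquad\mathbb E\mu_i=\frac{M_i}{|Q^+|}\,\mathcal L|_Q. \tag{10}$$
It suffices to study $\mu=\sum_i\mu_i$. Put
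$$A=\sum_iM_i^2,\qquad U=\frac1{4\pi}\sum_iM_i^2\log\frac{L^2}{M_i}.$$
By (9), we have $L^2/2\le A$, $A=o(L^4)$ and $A=o(U)$. Since $\operatorname{Var}\mu(Q)\le A$, it follows that $\mu(Q)/L^2\to1$ in probability.

*Step 2: Smoothing.* We use heat smoothing as in [3], with a separate time for each cluster. Let $K_t$ be the Neumann heat semigroup on $Q$, with kernel $p_t$. Put $\nu_i=K_{M_i}\mu_i$ and $\nu=\sum_i\nu_i$.

Moving mass along reflected Brownian paths gives $W_2^2(\mu,\nu)\le4A$, so
$$L\,|c_L(\mu,\mathcal L)-c_L(\nu,\mathcal L)|=O_{\mathbb P}(\sqrt A). \tag{11}$$
Since $p_t\le C/t$ for $t\le L^2$, we have $0\le\nu_i\le C$. Also $\mathbb E\nu_i(x)=M_i/|Q^+|$. Hence $\mathbb E\|\nu\|_2^2\le CL^2$, and (1) gives
$$\|\Pi\nu-\nu\|_*=O_{\mathbb P}(\sqrt A). \tag{12}$$

*Step 3: The remainder.* Fix $\varepsilon$ and take $L$ so large that $\delta_L\le\varepsilon/2$. For $R\in\mathcal D$ of area $a$, the variables $X_i=\nu_i(R)/a$ are independent. They satisfy
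$$0\le X_i\le Cy_i,\qquad y_i=\min(1,M_i/a),\qquad \mathbb EX_i\le M_i/L^2.$$
Their sum $X$ has mean $m$. Thus
$$\mathbb E\big[(X-1)^2;|X-1|>\varepsilon\big]\le\frac{16}{\varepsilon^2}\,\mathbb E(X-m)^4\le\frac C{\varepsilon^2}\Big[\Big(\sum_i\frac{M_iy_i}{L^2}\Big)^2+\sum_i\frac{M_iy_i^3}{L^2}\Big].$$
To bound $\mathbb ET_\varepsilon(\nu)$, multiply by $L^2a$ and sum over the dyadic areas $a$. We have $\sum_aay_i^2\le CM_i$. Together with $y_i^3\le y_i^2$, $2y_iy_j\le y_i^2+y_j^2$ and $\sum_iM_i\le CL^2$, this gives
$$\mathbb ET_\varepsilon(\nu)\le C\varepsilon^{-2}A. \tag{13}$$

*Step 4: Cross terms.* Define
$$g_t(x,y)=\sum_{n\ne0}\frac{e^{-\omega_nt}}{\omega_n}\psi_n(x)\psi_n(y)=\int_t^\infty\big(p_s(x,y)-L^{-2}\big)\,ds .$$
Then
$$\|\nu\|_*^2=\sum_i\|\nu_i\|_*^2+2\sum_{i<j}Z_{ij},\qquad Z_{ij}=\iint g_{M_i+M_j}\,d\mu_i\,d\mu_j .$$
The kernel integrates to zero in each variable. By (10), the $Z_{ij}$ are therefore centered and uncorrelated. The Cauchy–Schwarz inequality and (10) give
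$$\mathbb EZ_{ij}^2\le M_i^2M_j^2L^{-4}\sum_{n\ne0}\omega_n^{-2}\le CM_i^2M_j^2 .$$
Hence $\sum_{i<j}Z_{ij}=O_{\mathbb P}(A)$.

*Step 5: Diagonal terms.* Let $d(x)=\operatorname{dist}(x,\partial Q)$. For $s\le L^2$, the method of images gives
$$0\le p_s(x,x)-\frac1{4\pi s}\le\frac Cs\,e^{-d(x)^2/(2s)}.$$
The eigenfunction expansion gives $g_{L^2}(x,x)\le C$. For $t\le L^2$, it follows that
$$g_t(x,x)\le C\Big(1+\log\frac{L^2}t\Big),\qquad\Big|g_t(x,x)-\frac1{4\pi}\log\frac{L^2}t\Big|\le C\Big(1+\log\frac L{d(x)}\Big). \tag{14}$$
Since $|\nabla\psi_n|^2\le C\omega_n/L^2$, we also have
$$\|K_t\delta_x-K_t\delta_y\|_*^2\le\frac{C|x-y|^2}{L^2}\sum_{n\ne0}e^{-2\omega_nt}\le\frac{C|x-y|^2}t. \tag{15}$$

Each parent lies outside $Q^-$ with probability $O(w/L)=o(1)$. By (14), we always have $\|\nu_i\|_*^2\le CM_i^2\log(L^2/M_i)$. The parents outside $Q^-$ thus contribute $o_{\mathbb P}(U)$ both to $\sum_i\|\nu_i\|_*^2$ and to $U$.

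If $z_i\in Q^-$, the whole cluster lies in $Q$. By (15) and the Cauchy–Schwarz inequality,
$$\|\nu_i-M_iK_{M_i}\delta_{z_i}\|_*^2\le\frac C{M_i}\Big(\int|s|B_i(ds)\Big)^2\le CD_i .$$
These errors sum to at most $CL^2\le CA$. Furthermore, $\|M_iK_{M_i}\delta_{z_i}\|_*^2=M_i^2g_{2M_i}(z_i,z_i)$, and $\log(L/d(x))$ has bounded average over $Q$. So (14) gives
$$\sum_{z_i\in Q^-}\|M_iK_{M_i}\delta_{z_i}\|_*^2=\frac1{4\pi}\sum_{z_i\in Q^-}M_i^2\log\frac{L^2}{M_i}+O_{\mathbb P}(A).$$
Minkowski's inequality, Step 4 and $A=o(U)$ now yield $\|\nu\|_*^2=(1+o_{\mathbb P}(1))U$.

*Step 6: Deconditioning.* Apply Theorem 1 to $\nu$ and $\mathcal L$, noting that $\|\Pi\mathcal L\|_*=0$ and $T_\varepsilon(\mathcal L)\le4L^2$. With (11)–(13), we obtain for each fixed $\varepsilon$
$$\Big|\frac{L\,c_L(\mu,\mathcal L)}{\sqrt U}-1\Big|\le C\varepsilon+o_{\mathbb P}(1).$$
As $\varepsilon$ is arbitrary, $L^2c_L^2(\mu,\mathcal L)/U\to1$ in conditional probability. By Step 5, the parents outside $Q$ contribute $o_{\mathbb P}(U)$ to $U$. The estimates are uniform over (9), whose probability tends to one, so they hold unconditionally. ∎
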